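# One hidden sector can suffice for sub-MeV dark photon dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

Production of sub-MeV dark photon dark matter from the Standard Model plasma through $U(1)$ mixings has been thought to need two hidden sectors. With one sector the reported limit is about 5% of the dark matter. We show that one sector, containing a Stueckelberg vector and a Dirac fermion, can put more than 96% of the dark matter in dark photons of any mass between 60 keV and $2m_e$. The fermion freezes in through a millicharge and then annihilates into dark photons. A sum rule gives the relic density in closed form, and an entropy argument bounds the hidden sector temperature and the surviving fermion density. The relic density is independent of the mixing that makes the dark photon decay, so current X-ray limits can be met over the whole mass range.

## 1 Introduction

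A hidden $U(1)$ gauge field can mix kinetically with hypercharge [1] and can get its mass from the Stueckelberg mechanism [2]. If the resulting dark photon $\gamma'$ is lighter than $2m_e$, it decays slowly, mainly to three photons, and is a candidate for dark matter (DM) [3, 4]. In the simplest model one parameter controls both its production and its decay. The value that gives the observed relic density is excluded [4].

Aboubrahim, Feng, Nath and Wang [5] separated production from decay by using two hidden sectors, which contain a dark fermion, a $Z'$ and the dark photon. They integrated five coupled equations for the yields and temperatures and gave benchmarks with $m_{\gamma'}=0.30$–$0.47$ MeV. They argued that a single sector has difficulty with the relic density, the lifetime and $\Delta N_{\rm eff}$ taken together.

The formalism was later extended to any number of sectors in [6], where dark photon DM with one sector is stated to be impossible. A two-sector model with a second dark fermion was studied in [7]. The work closest to ours is that of Feng, Zhang and Zhang [8]. They analyzed one hidden sector with both kinetic and mass mixing, and concluded that the dark photon can be at most about 5% of the DM.

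The limits on the decay have also become stronger. INTEGRAL data bound the kinetic mixing at a level that falls from about $10^{-12}$ at 61 keV to about $10^{-19}$ at 1022 keV [9]. These values correspond to lifetimes of roughly $10^{27}$–$10^{30}$ s, far above the $1.7\times10^{23}$ s quoted for benchmark (d) of [5]. Other production mechanisms avoid the problem by using inflationary fluctuations [10], a displaced dark Higgs field [11] or nonrenormalizable operators [12]. We use none of these.

In this work we show that the second hidden sector is not needed. Our Lagrangian is that of [8]. It is also that of [5] with the second sector removed and with the mass mixing $M_2$, which was set to zero there, retained. We study a region with two properties:

- The kinetic and mass mixings cancel in the coupling of $\gamma'$ to the Standard Model (SM), while the dark fermion keeps a millicharge.
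- The hidden gauge coupling is of order $10^{-3}$. Then $2\to2$ reactions in the hidden sector are fast and $2\to3$ reactions are slow.

In this region nearly every fermion made by the plasma ends as one dark photon, and the relic density follows by counting.

Several ingredients are known. Stueckelberg mass mixing generates a millicharge [13, 14], and SM fermions feel only the difference of the two mixings [13]. Freeze-in [15] of millicharged particles, including plasmon decay, is treated in [16, 17]. Annihilation of frozen-in fermions into lighter hidden states appears in [16, 18, 19], where the fermion is the DM, and in [5, 7, 8], where it makes dark photon DM. What is new here is the one-sector region in which the dark photon dominates, and its analytic treatment.

Section 2 describes the model, and section 3 derives the sum rule and the relic density. Section 4 bounds the hidden sector temperature. Section 5 treats dark freeze-out and the experimental constraints, and section 6 concludes. The supporting calculations are in Appendices A–D. All our numbers come from closed formulas and tabulated Bessel functions.

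## 2 A model with one hidden sector

The hidden sector consists of a $U(1)_X$ gauge field $C_\mu$ and a Dirac fermion $D$. In unitary gauge,

$$
\mathcal L=\mathcal L_{\rm SM}-\frac14C_{\mu\nu}C^{\mu\nu}-\frac\delta2B_{\mu\nu}C^{\mu\nu}+\frac12(M_1C_\mu+M_2B_\mu)^2+\bar D(i\gamma^\mu\partial_\mu-m_D)D+g_XC_\mu J^\mu ,
\tag{2.1}
$$

where $B_\mu$ is the hypercharge field and $J^\mu=\bar D\gamma^\mu D$. The canonical normalization is carried out in Appendix A. For small mixings $m_{\gamma'}=M_1$, and the interactions below the weak scale are

$$
\mathcal L_{\rm int}=\left(g_XA^{\gamma'}_\mu+qeA^\gamma_\mu\right)J^\mu+e\left(A^\gamma_\mu-\epsilon A^{\gamma'}_\mu\right)J^\mu_{\rm em},
\tag{2.2}
$$

with

$$
q=-\frac{g_X}{g_Y}\frac{M_2}{M_1},\qquad \epsilon=\left(\delta-\frac{M_2}{M_1}\right)\cos\theta_w .
\tag{2.3}
$$

The millicharge $q$ and the effective mixing $\epsilon$ are independent parameters. If $M_2=0$, the amplitude for $e^+e^-\to D\bar D$ is proportional to $\epsilon g_X$, which ties production to decay. We work in the opposite limit, $|\epsilon|g_X\ll|q|e$, where production goes through the ordinary photon.

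In the variables of Eq. (2.1), this limit requires $\delta$ and $M_2/M_1$ to agree to about one part in $10^6$ or better. Appendix A shows that $\delta=M_2/M_1$ describes a theory with no mixing at all, in which $D$ carries a small hypercharge $q$. We take the alignment as an input. Loops of $D$ disturb it at the rate

$$
\left|\frac{d\epsilon}{d\ln\mu}\right|=\epsilon_{\rm loop}\equiv\frac{|q|\,e\,g_X}{6\pi^2},
\tag{2.4}
$$

which is below $10^{-15}$ for our parameters. From now on $\epsilon$ is the renormalized mixing at $k^2=m_{\gamma'}^2$, which governs both the decay and the absorption of $\gamma'$.

We write $\alpha_X=g_X^2/4\pi$ and $r=m_{\gamma'}/m_D$, and consider $r\le1/3$ and $1\ {\rm MeV}\le m_D\lesssim3$ MeV. As usual in freeze-in, the hidden sector is initially empty. We assume radiation domination from a temperature of at least 1 GeV.

## 3 Boltzmann equations and a sum rule for the yields

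Let $R$ be the number of $D\bar D$ pairs made by the SM plasma per unit volume and time. Let $\mathcal A$ be the net rate of $D\bar D\to\gamma'\gamma'$, with the inverse reaction included. With $n_{\bar D}=n_D$, the Boltzmann equations are

$$
\frac{dn_D}{dt}+3Hn_D=R-\mathcal A,\qquad \frac{dn_{\gamma'}}{dt}+3Hn_{\gamma'}=2\mathcal A .
\tag{3.1}
$$

The reactions omitted here are examined in Appendix D.

The rate $\mathcal A$ depends on the momentum distributions in the hidden sector, but it cancels in the total number of hidden particles. Define $Y_i=n_i/s$, where $s$ is the entropy density. Then

$$
Y\equiv2Y_D+Y_{\gamma'},\qquad \frac{dY}{dt}=\frac{2R}{s}.
\tag{3.2}
$$

This sum rule contains neither $g_X$ nor a hidden temperature. It holds whether or not the hidden sector thermalizes.

Most pairs are made while the plasma consists of photons, electrons and neutrinos, with $g_*=10.75$. In that period

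$$
s=4.715\,T^3,\qquad H=1.086\,\frac{T^2}{M_P},\qquad sH=c_*\frac{T^5}{M_P},
\tag{3.3}
$$

where $c_*=5.12$ and $M_P=2.435\times10^{18}$ GeV. The two sources are $e^+e^-$ annihilation and plasmon decay. Both are integrated in Appendix B, and the final yield is

$$
Y_\infty=\frac{2M_P}{c_*}\int_0^\infty\frac{dT}{T^6}R(T)=\mathcal C\,\frac{9\alpha^2q^2M_P}{64\pi c_*m_D},
\tag{3.4}
$$

$$
\mathcal C=\eta(5/2)^2+\frac{2\pi^3}{27}\sqrt{\frac{2\pi\alpha}{3}}=0.752+0.284=1.036 .
\tag{3.5}
$$

Here $\eta$ is the Dirichlet eta function. The first term in $\mathcal C$ is annihilation with Fermi–Dirac statistics and the second is plasmon decay. Numerically, $m_DY_\infty=1.17\times10^{21}q^2$ eV.

The present mass density of the hidden sector is given by

$$
\frac{\rho_h}{s}=m_{\gamma'}Y_\infty+2(m_D-m_{\gamma'})Y_D(\infty).
\tag{3.6}
$$

The observed value $\Omega h^2=0.1198$ [20] corresponds to $\rho_h/s=0.437$ eV. We show in section 5 that the second term of Eq. (3.6) is at most a few percent of this. Therefore

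$$
\boxed{\ \Omega_{\gamma'}h^2\simeq0.12\,\frac{m_{\gamma'}}{m_D}\left(\frac{q}{1.93\times10^{-11}}\right)^2 .\ }
\tag{3.7}
$$

The parameter $\epsilon$ does not appear.

Equation (3.4) can be checked against a published numerical result. With Maxwell–Boltzmann statistics and no plasmons, $\mathcal C=1$. The fermion would then be all of the DM, in the absence of annihilation, for $|q|=1.96\times10^{-11}$. Under the same assumptions Ref. [19] finds $1.94\times10^{-11}$ at $m_D=1$ MeV.

## 4 Temperature evolution in the hidden sector

We still need the hidden temperature $T_h$, because it determines how many fermions survive and how warm the dark photons are. An upper bound is enough for both purposes. As the clock we use the neutrino temperature $T_\nu\propto1/a$, which equals $T$ before $e^+e^-$ annihilation.

For our parameters the hidden $2\to2$ reactions are much faster than the expansion while the fermions are abundant (Appendix D). They give $D$, $\bar D$ and $\gamma'$ a common temperature and a common chemical potential $\mu_h$. Since $Y\lesssim10^{-5}$, the gas is dilute and obeys classical statistics. Its total density, pressure and mean energy per particle are

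$$
n=e^{\mu_h/T_h}Z,\qquad P=nT_h,\qquad \bar E=T_h^2\frac{d\ln Z}{dT_h},\qquad Z=\sum_ig_i\int\frac{d^3p}{(2\pi)^3}e^{-E_i/T_h}.
\tag{4.1}
$$

The rates of the longitudinal dark photon carry a factor $m_{\gamma'}^2/E^2$, so this mode may or may not equilibrate. We therefore allow either $g=2$ or $g=3$ polarizations. The bounds below hold in both cases.

Let $E_{\rm in}$ be the mean energy of the particles being injected at a given time. The energy equation is $\dot\rho_h+3H(\rho_h+P)=2RE_{\rm in}$, with $\rho_h=sY\bar E$. Combined with Eq. (3.2), it gives

$$
d\bar E=-3T_h\,d\ln a+(E_{\rm in}-\bar E)\,d\ln Y .
\tag{4.2}
$$

We now introduce a momentum scale $W$ that redshifts as $1/a$ at fixed particle number and entropy:

$$
W=3\omega T_h,\qquad \omega^3=\frac{\pi^2Z}{gT_h^3}\exp\left(\frac{\bar E}{T_h}-3\right).
\tag{4.3}
$$

A gas of massless dark photons alone has $\omega=1$. In general $3\ln W=\ln Z+\bar E/T_h+{\rm const}$. By Eq. (4.1) the terms in $dT_h$ cancel in the differential, leaving $3\,d\ln W=d\bar E/T_h$, or $dW=\omega\,d\bar E$. Inserting Eq. (4.2) and using $d\ln T_\nu=-d\ln a$, we obtain

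$$
d\left(\frac{YW}{T_\nu}\right)=\frac{\omega}{T_\nu}\left[E_{\rm in}-(\bar E-3T_h)\right]dY\ \le\ \omega\,\frac{E_{\rm in}}{T_\nu}\,dY .
\tag{4.4}
$$

The inequality follows from $\rho_h\ge3P$.

Before the hidden sector equilibrates, its particles are relativistic and $Y\bar E/T_\nu=\int(E_{\rm in}/T_\nu)\,dY$. When equilibrium sets in, $W=\omega\bar E$. Hence Eq. (4.4), with $\omega$ replaced by its maximum, can be integrated from the beginning.

Appendix C shows that $\omega\ge1$ always, and that $\omega\le1.57$ while injection is active. Appendix B gives

$$
\frac1{Y_\infty}\int\frac{E_{\rm in}}{T_\nu}\,dY=2.14 .
\tag{4.5}
$$

Thus $W\le3.36\,T_\nu$ once injection has ended. We round this up to allow for the approximations in Eq. (4.5), and use

$$
W\le3.6\,T_\nu,\qquad T_h\le1.2\,T_\nu .
\tag{4.6}
$$

The hidden sector can thus be about as hot as the neutrinos while holding very little energy, because its chemical potential is large and negative.

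## 5 Dark freeze-out and experimental constraints

### 5.1 The surviving fermion density

At threshold, the annihilation cross section listed in Appendix D of [5] reduces to

$$
\sigma v=\sigma_0\frac{(1-r^2)^{3/2}}{(1-r^2/2)^2},\qquad \sigma_0=\frac{\pi\alpha_X^2}{m_D^2}.
\tag{5.1}
$$

Set $x=m_D/T_\nu$, $x_h=m_D/T_h$ and $y=Y_D/Y_\infty$. With the usual thermal form of the inverse reaction, the first of Eqs. (3.1) becomes

$$
\frac{dy}{dx}=\frac{1}{2Y_\infty}\frac{dY}{dx}-\frac{\kappa\Lambda}{x^2}\left(y^2-y_{\rm eq}^2\right),
\tag{5.2}
$$

where

$$
\Lambda=\left.\frac{s\,\sigma_0Y_\infty}{H}\right|_{x=1}=13.64\,\frac{M_P\alpha_X^2Y_\infty}{m_D},\qquad
y_{\rm eq}=\frac{Y_{\gamma'}}{Y_\infty}\,\frac2g\,\frac{K_2(x_h)}{r^2K_2(rx_h)} .
\tag{5.3}
$$

The factor $\kappa$ collects three effects. The mass dependence in Eq. (5.1) lies between 0.94 and 1. Thermal averaging changes the cross section by a few percent at $x_h\ge15$. Finally, $H/T_\nu^2$ rises by 10% during $e^+e^-$ annihilation. We may therefore take $0.8\le\kappa\le1$ for $x\ge18$.

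For $x\ge18$, Eq. (4.6) gives $x_h\ge x/1.2\ge15$. The ratio of Bessel functions in Eq. (5.3) increases with $r$, since $z^2K_2(z)$ decreases with $z$. At $r=1/3$ and $x_h=15$ it equals $1.9\times10^{-4}$. Its logarithmic derivative with respect to $x_h$ is

$$
-\frac{K_1(x_h)}{K_2(x_h)}+r\frac{K_1(rx_h)}{K_2(rx_h)}\le-0.907+\frac13<-0.57 .
$$

It follows that $y_{\rm eq}\le1.9\times10^{-4}\exp[-0.57(x-18)/1.2]$.

Let $S(x)$ be the integral, from 18 to $x$, of the two positive terms in Eq. (5.2). The freeze-in term is suppressed by $e^{-2m_D/T}$ with $T\le1.4\,T_\nu$, and contributes less than $10^{-8}$. The inverse reaction contributes at most

$$
\frac{\Lambda}{18^2}\,(1.9\times10^{-4})^2\,\frac{1.2}{1.14}=1.2\times10^{-10}\Lambda .
$$

The function $u=y-S$ satisfies $u\le y$ and $du/dx\le-0.8\Lambda y^2/x^2$. It never increases, and while it is positive $d(1/u)/dx\ge0.8\Lambda/x^2$. Hence $u(\infty)\le18/(0.8\Lambda)$, whatever the value of $y$ at $x=18$. Adding $S(\infty)$ gives

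$$
y(\infty)\le\frac{23}{\Lambda}\qquad\text{for }\Lambda\le5\times10^4 .
\tag{5.4}
$$

The fermion fraction of the DM is then

$$
f_D=\frac{2m_DY_\infty\,y(\infty)}{0.437\ {\rm eV}}\le0.036\left(\frac{m_D}{\rm MeV}\right)^2\left(\frac{3\times10^{-7}}{\alpha_X}\right)^2 .
\tag{5.5}
$$

Equations (3.7) and (5.5) give our main result. For any $60\ {\rm keV}\le m_{\gamma'}<2m_e$, choose

$$
m_D=\max(1\ {\rm MeV},\,3m_{\gamma'}),\qquad \alpha_X=3\times10^{-7}\,\frac{m_D}{\rm MeV},\qquad |q|\simeq1.93\times10^{-11}\sqrt{\frac{m_D}{m_{\gamma'}}} .
\tag{5.6}
$$

Then $\Lambda\simeq1.3\times10^3/r$ is in the range covered by Eq. (5.4). The hidden sector has the observed relic density, and more than 96% of it is in dark photons. Table 1 lists five examples.

| Model | $m_{\gamma'}$ | $m_D$ | $\alpha_X$ | $\lvert q\rvert$ | $\Lambda$ | $\epsilon_{\rm loop}$ | $\epsilon_{30}$ |
|---|---|---|---|---|---|---|---|
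| (a) | 0.06 | 1.00 | $3.0\times10^{-7}$ | $7.9\times10^{-11}$ | $2.2\times10^4$ | $7.8\times10^{-16}$ | $4.8\times10^{-14}$ |
| (b) | 0.10 | 1.00 | $3.0\times10^{-7}$ | $6.1\times10^{-11}$ | $1.3\times10^4$ | $6.1\times10^{-16}$ | $4.8\times10^{-15}$ |
| (c) | 0.15 | 1.00 | $3.0\times10^{-7}$ | $5.0\times10^{-11}$ | $8.7\times10^3$ | $4.9\times10^{-16}$ | $7.7\times10^{-16}$ |
| (d) | 0.45 | 1.35 | $4.1\times10^{-7}$ | $3.3\times10^{-11}$ | $3.9\times10^3$ | $3.9\times10^{-16}$ | $5.5\times10^{-18}$ |
| (e) | 0.90 | 2.70 | $8.1\times10^{-7}$ | $3.3\times10^{-11}$ | $3.9\times10^3$ | $5.4\times10^{-16}$ | $2.4\times10^{-19}$ |

**Table 1:** Benchmarks from Eq. (5.6), with masses in MeV. Each has $\Omega h^2\simeq0.12$ and $f_D\le0.036$. The last column is the mixing for which Eq. (5.7) gives a lifetime of $10^{30}$ s.

We estimate the uncertainty in the required $q$ at 10–15% (Appendices B and D). It does not affect the bound on $f_D$, because $Y_\infty$ cancels in Eq. (5.5).

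### 5.2 Decay and absorption of the dark photon

The leading decay width is [3]

$$
\Gamma_{\gamma'\to3\gamma}=\frac{17\alpha^4\epsilon^2}{2^73^65^3\pi^3}\frac{m_{\gamma'}^9}{m_e^8}=1.03\times10^5\,\epsilon^2\left(\frac{m_{\gamma'}}{m_e}\right)^9{\rm s}^{-1}.
\tag{5.7}
$$

The full electron loop enhances this near threshold [21]. The width to neutrinos is also proportional to $\epsilon^2$ and is much smaller. The amplitude with three photons attached to a $D$ loop is of order $g_Xq^3$ and is negligible.

The limits from INTEGRAL [9], NuSTAR [22] and absorption in xenon [23] are all upper bounds on $|\epsilon|$. Since Eq. (5.6) does not involve $\epsilon$, they can be satisfied at every mass without changing the relic density.

Whether this needs a cancellation against the loop in Eq. (2.4) depends on the mass. For $m_{\gamma'}\lesssim0.15$ MeV, Table 1 shows that $\epsilon\sim\epsilon_{\rm loop}$ gives a lifetime above $10^{30}$ s. This mixing is also below the xenon limits, which are of order $10^{-14}$ or weaker at these masses. Running over many decades of scale would bring $\epsilon$ to the level of the present limits, so this window can be tested. At higher masses a cancellation is required, at about the percent level in model (d) and below the per mille level in model (e).

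A symmetry removes the need for this cancellation, still within one hidden sector. In the basis of Eq. (A.2), replace $D$ by two degenerate fermions $D_\pm$ with the same hypercharge $q$ and with $U(1)_X$ charges $\pm1$. Impose invariance under

$$
X_\mu\to-X_\mu,\qquad D_+\leftrightarrow D_- .
\tag{5.8}
$$

This charge assignment goes back to [1], and the symmetry is the familiar dark charge conjugation (see, e.g., [24]). It sets $\epsilon=0$ to all orders and makes $\gamma'$ stable.

Our derivation carries over with the following changes:

- The yield doubles, so $q$ is reduced by $\sqrt2$.
- The bound on $\omega$ becomes 1.92 (Appendix C), which gives $T_h\le1.5\,T_\nu$.
- Starting the freeze-out argument at $x=22.5$ gives $y(\infty)\le29/\Lambda$ for each fermion. The bound $f_D\le0.036$ is recovered by multiplying $\alpha_X$ by 1.6.
- The $2\to3$ correction of Appendix D grows about sixfold. It is of order 10% or less for $m_{\gamma'}\ge0.2$ MeV.

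### 5.3 Structure formation, $\Delta N_{\rm eff}$ and the millicharge

We return to the model with one fermion. By Eq. (4.3), the root mean square momentum of the dark photons is $1.15\,W$ if they last scatter while relativistic, and $1.11\,W$ if they do so while nonrelativistic. Equation (4.6) then gives $p_{\rm rms}\le4.2\,T_\nu$.

Lyman-$\alpha$ data require $m_{\rm WDM}>5.7$ keV for a thermal warm relic [25]. Such a relic has $p_{\rm rms}=3.60\,(11.3\ {\rm eV}/m_{\rm WDM})^{1/3}T_\nu$. We use the standard approximate translation, which compares $p_{\rm rms}/m$. The dark photons are cold enough if

$$
m_{\gamma'}\ge53\ {\rm keV}\left(\frac{m_{\rm WDM}}{5.7\ {\rm keV}}\right)^{4/3}.
\tag{5.9}
$$

This sets the lower end of our mass range. Annihilations after the fermions leave equilibrium, at $x_f\sim10$, add a harder component. Its number fraction is about $2x_f^2/\Lambda$, or 1% at 60 keV, and we have neglected it in Eq. (5.9).

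The hidden radiation density is $3P=3sYT_h$. In units of the density of one neutrino species, $0.576\,T_\nu^4$, it gives

$$
\Delta N_{\rm eff}\lesssim30\,Y_\infty\lesssim2\times10^{-4}.
\tag{5.10}
$$

The objection in [5] to a single sector was that $\Delta N_{\rm eff}$ scales as $(T_h/T)^4$, which can be of order one. That scaling assumes $\mu_h=0$. Here it is multiplied by the small factor $e^{\mu_h/T_h}$.

A fermion with $m_D\ge1$ MeV is too heavy to affect ordinary stars, and $|q|<10^{-10}$ is below the range excluded by SN1987A [26]. The surviving fermions do scatter on electrons through the photon. Relative to the standard freeze-in benchmark of the same mass, their event rate is $f_D/r$. This is at most 0.6 for $m_D=1$ MeV and at most 0.11 for the heavier fermions in Eq. (5.6). The DAMIC-M limit [27] reaches that benchmark only above about 3.5 MeV, so it does not exclude these points.

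## 6 Conclusions

A single hidden $U(1)$ with one Dirac fermion can give dark photon DM, produced entirely from the SM plasma, for masses from 60 keV to $2m_e$. The dark photon fraction exceeds 96%, compared with about 5% found earlier for the same Lagrangian [8]. The second hidden sector of [5, 6] is not required, and the X-ray limits can be met because the relic density does not depend on the decay coupling.

The relic density follows from a conservation law and is insensitive to the hidden temperature. The bounds on the fermion fraction and on the dark photon momenta use equilibrium among the hidden particles, which their fast $2\to2$ reactions justify.

The model needs a small millicharge together with a much smaller effective kinetic mixing, and we have not explained their origin. Below about 0.15 MeV the mixing may be as large as its one-loop size. X-ray telescopes, dark photon absorption and electron recoils from the remaining fermions then offer three separate tests. At higher masses one needs either a cancellation or a second fermion related to the first by a symmetry.

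## Appendix A: Canonical normalization with kinetic and mass mixing

This appendix rederives a result of [13] in a convenient basis. Define

$$
b=\frac{M_2}{M_1},\quad N=\sqrt{1-2b\delta+b^2},\quad X_\mu=C_\mu+bB_\mu,\quad \hat B_\mu=NB_\mu,\quad \hat g_Y=\frac{g_Y}{N}.
\tag{A.1}
$$

With Lorentz indices on the field strengths suppressed,

$$
B^2+C^2+2\delta BC=N^2B^2+X^2+2(\delta-b)BX .
$$

Equation (2.1) therefore becomes, without approximation,

$$
\begin{aligned}
\mathcal L={}&\mathcal L_{\rm SM}(\hat B,\hat g_Y)-\frac14X_{\mu\nu}X^{\mu\nu}-\frac{\hat\delta}{2}\hat B_{\mu\nu}X^{\mu\nu}+\frac12M_1^2X_\mu X^\mu\\
&+\bar D(i\gamma^\mu\partial_\mu-m_D)D+(g_XX_\mu+q\hat g_Y\hat B_\mu)J^\mu ,
\end{aligned}
\tag{A.2}
$$

with $\hat\delta=(\delta-b)/N$ and $q=-bg_X/g_Y$.

If $\hat\delta=0$, then $X_\mu$ is a mass eigenstate with no coupling to SM fields, and $D$ is a weak singlet of electric charge $qe$. For small $\hat\delta$, the shift $\hat B\to\hat B-\hat\delta X$ removes the kinetic mixing. The induced mass mixing with the $Z$ cancels the coupling of $X$ to the weak neutral current, up to terms of order $M_1^2/m_Z^2$. What remains is Eq. (2.2) with $\epsilon=\hat\delta\cos\theta_w$.

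Equation (2.4) is the one-loop vacuum polarization of a Dirac fermion with vertices $g_X$ and $qe$ [1].

## Appendix B: The freeze-in integrals

For massless electrons and invariant mass $w$,

$$
\sigma_{e^+e^-\to D\bar D}=\frac{4\pi\alpha^2q^2}{3w^2}F(w),\qquad F(w)=\left(1+\frac{2m_D^2}{w^2}\right)\sqrt{1-\frac{4m_D^2}{w^2}},
\tag{B.1}
$$

with $F=0$ below threshold. The substitution $t=4m_D^2/w^2$ gives

$$
I\equiv\int\frac{dw}{w^2}F(w)=\frac1{4m_D}\int_0^1dt\,\sqrt{\frac{1-t}{t}}\left(1+\frac t2\right)=\frac{9\pi}{64m_D}.
\tag{B.2}
$$

**Annihilation.** With Maxwell–Boltzmann statistics the rate is [28]

$$
R_0(T)=\frac{T}{4\pi^4}\int dw\,w^4\sigma K_1(w/T)=\frac{\alpha^2q^2T}{3\pi^3}\int dw\,w^2F(w)K_1(w/T).
\tag{B.3}
$$

Since $\int_0^\infty z^3K_1(z)\,dz=3\pi/2$,

$$
\int_0^\infty\frac{dT}{T^6}R_0=\frac{\alpha^2q^2I}{2\pi^2}.
\tag{B.4}
$$

This gives Eq. (3.4) with $\mathcal C=1$.

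To include Fermi–Dirac statistics, expand the product of the two distributions as

$$
\sum_{j,l\ge1}(-1)^{j+l}e^{-(jE_1+lE_2)/T}.
$$

In each term rescale $p_1\to\sqrt{l/j}\,p_1$ and $p_2\to\sqrt{j/l}\,p_2$. This preserves $w$ and the product of the two invariant phase space measures, so the term has rate $R_0(T/\sqrt{jl})$. Its contribution to Eq. (B.4) is multiplied by $(jl)^{-5/2}$, and the double sum gives $\eta(5/2)^2=0.752$.

Inserting a factor $E_1/T$ is the same as applying $-\partial/\partial j$ to $(jl)^{-5/2}$. The mean of $E_{\rm in}/T$ in this channel is therefore

$$
\frac52\,\frac{\eta(7/2)}{\eta(5/2)}=2.674 .
\tag{B.5}
$$

**Plasmon decay.** At leading order in $e$, the relevant modes are transverse photons with momentum of order $T$ and thermal mass $m_t=\lambda T$, where $\lambda^2=2\pi\alpha/3$ [29]. A mode of energy $k$ decays to $D\bar D$ at the rate $\alpha q^2m_t^2F(m_t)/(3k)$ [17]. Hence

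$$
R_{\rm pl}=2\int\frac{d^3k}{(2\pi)^3}\frac{1}{e^{k/T}-1}\frac{\alpha q^2m_t^2F(m_t)}{3k}=\frac{\pi}{27}\alpha^2q^2T^4F(\lambda T).
\tag{B.6}
$$

It follows that $\int dT\,T^{-6}R_{\rm pl}=\pi\alpha^2q^2\lambda I/27$. The ratio to Eq. (B.4) is $2\pi^3\lambda/27=0.284$.

Each fermion takes on average half of the plasmon energy, so the mean of $E_{\rm in}/T$ is $\zeta(3)/\zeta(2)=0.731$. The weighted mean of the two channels is

$$
\frac{0.752\times2.674+0.284\times0.731}{1.036}=2.14,
$$

which is Eq. (4.5).

**Accuracy.** The electron mass multiplies the integrand of Eq. (B.3) by $(1+2m_e^2/w^2)(1-4m_e^2/w^2)^{1/2}$. For $m_D\ge1$ MeV this is within 3% of unity. The comparison with [19] in section 3 tests this approximation together with that of constant $g_*$.

The plasmon term has relative corrections of order $\lambda\simeq0.12$. It also arises at $T\gtrsim16\,m_D$, where muons and hadrons begin to contribute. We estimate its error at 30%, which gives an error of about 10% in $Y_\infty$ and 5% in $q$.

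## Appendix C: Bounds on the function $\omega$

Evaluating the integrals in Eq. (4.1) gives $\omega^3=U\exp(V/U)$, where

$$
U=\frac2g\,x_h^2K_2(x_h)+\frac12(rx_h)^2K_2(rx_h),\qquad V=\frac2g\,x_h^3K_1(x_h)+\frac12(rx_h)^3K_1(rx_h).
\tag{C.1}
$$

Two monotonicity properties reduce the problem to a function of one variable.

First, $\omega$ increases with $r$. At fixed $T_h$,

$$
\frac{\partial\ln\omega^3}{\partial m_{\gamma'}}=-\frac1{T_h^2}\,{\rm Cov}\!\left(E,\frac{\partial E}{\partial m_{\gamma'}}\right),
\tag{C.2}
$$

where the covariance is taken over the particles of the gas. Among dark photons, $\partial E/\partial m_{\gamma'}=m_{\gamma'}/E$ decreases with $E$. For the fermions it vanishes, and they have the larger mean energy. The contributions to the covariance within and between species are thus both negative. At $r=0$ we have $U\ge1$ and $V\ge0$, so $\omega\ge1$ for every $r$.

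Second, $\omega$ increases with the fermion weight $2/g$. Raising this weight raises $U$. It also raises $V/U=\bar E/T_h-3$, again because the fermions have the larger mean energy.

The largest $\omega$ therefore occurs for $r=1/3$ and $g=2$. In that case Eq. (C.1) gives

| $x_h$ | 0 | 1.5 | 2.1 | 2.4 | 2.7 | 3 | 6 | 9 | 18 |
|---|---|---|---|---|---|---|---|---|---|
| $\omega^3$ | 3 | 3.58 | 3.77 | 3.81 | 3.81 | 3.77 | 2.53 | 2.22 | 3.58 |

The maximum on $0\le x_h\le18$ is 3.82, near $x_h=2.5$, so $\omega<1.57$. With two fermions the first terms in $U$ and $V$ double. The maximum is then 7.0, near $x_h=2.8$, so $\omega<1.92$.

Injection at $x_h>18$ is negligible. In that range $\bar E\lesssim m_{\gamma'}+3T_h\le m_D/2$. Energy redshifts no faster than $1/a$, so Eq. (4.5) implies $\bar E\gtrsim2T_\nu$ at this stage, and hence $x\gtrsim4$. The fraction of $Y_\infty$ still to be produced is then of order $xe^{-2x}\sim10^{-3}$, while $\omega$ grows only as $x_h^{1/2}$.

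## Appendix D: Rates of the remaining processes

The results of this appendix are estimates. They establish the regime in which sections 3–5 apply.

**Hidden $2\to2$ reactions.** For scattering on a species of yield $Y_t$,

$$
\frac\Gamma H\simeq\frac\Lambda x\,\frac{Y_t}{Y_\infty}\,\frac{\langle\sigma v\rangle}{\sigma_0}.
\tag{D.1}
$$

At high energy, Compton scattering and pair annihilation both have $\sigma/\sigma_0\simeq2(m_D^2/w^2)\ln(w^2/m_D^2)$, with $w^2\simeq18T_h^2$. At $x=0.1$ one has $Y_t/Y_\infty\simeq0.1$, so $\Gamma/H\sim10^{-2}\Lambda\gtrsim30$. The ratio is larger at $x\sim1$. Equilibrium is therefore reached while the gas is relativistic, and it lasts until the fermions are strongly depleted.

**Hidden $2\to3$ reactions.** The largest is bremsstrahlung in collisions of two fermions. The screened Bethe–Heitler spectrum [30] for each fermion is

$$
\frac{d\sigma}{d\ln k}\simeq\frac{16}{3}\frac{\alpha_X^3}{m_D^2}\ln\frac1r .
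$$

The dark photon mass cuts off the emission at energy fractions below $r$. To leading logarithmic accuracy, $\sigma_{23}\simeq(32/3)(\alpha_X^3/m_D^2)\ln^2(1/r)$. In equilibrium at most two thirds of the particles are fermions, so

$$
\frac{\Delta Y}{Y_\infty}\lesssim\frac12\left(\frac23\right)^2\Lambda\frac{\sigma_{23}}{\sigma_0}\int_0^\infty\frac{dx}{x^2}\left(\frac{Y}{Y_\infty}\right)^2 .
\tag{D.2}
$$

Using $F\le1$ in the two rates of Appendix B gives

$$
\frac{Y}{Y_\infty}\le\min(0.726,\,0.627x)+\min(0.274,\,5.02x).
$$

The integral in Eq. (D.2) is then at most 5.4, and

$$
\frac{\Delta Y}{Y_\infty}\sim4\,\alpha_X\Lambda\ln^2(1/r).
\tag{D.3}
$$

This is about 20% in model (a), 8% in model (b), and 4% or less in the others.

The inverse $3\to2$ reactions are suppressed by $e^{\mu_h/T_h}$. The net effect is thus to add dark photons, which lowers the required $q$ by up to about 10%. In Eq. (4.4) the added particles count as an injection with $E_{\rm in}=0$, so they cannot weaken the bound (4.6).

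**Other reactions with the SM plasma.** Elastic $De$ scattering exchanges energy at a rate $\Gamma/H\sim\alpha^2q^2M_P/m_D<10^{-3}$, times a Coulomb logarithm. The conversion $D\gamma\to D\gamma'$ is slower by a further factor $\alpha_X/\alpha$. Relative to $D\bar D\to\gamma'\gamma'$, annihilation to $e^+e^-$ is suppressed by $(\alpha q/\alpha_X)^2<10^{-11}$, and annihilation to $\gamma\gamma'$ by $\alpha q^2/\alpha_X<10^{-15}$. Direct production of $\gamma'$ scales as $\epsilon^2$ and matters only for $|\epsilon|\gtrsim10^{-12}$ [4], far above the values considered here.

## References

[1] B. Holdom, Phys. Lett. B 166 (1986) 196.

[2] B. Körs and P. Nath, Phys. Lett. B 586 (2004) 366.

[3] M. Pospelov, A. Ritz and M. B. Voloshin, arXiv:0807.3279.

[4] J. Redondo and M. Postma, arXiv:0811.0326.

[5] A. Aboubrahim, W.-Z. Feng, P. Nath and Z.-Y. Wang, arXiv:2103.15769.

[6] A. Aboubrahim and P. Nath, arXiv:2205.07316.

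[7] W.-Z. Feng and Z.-H. Zhang, arXiv:2405.19431.

[8] W.-Z. Feng, Z.-H. Zhang and K.-Y. Zhang, arXiv:2312.03837.

[9] T. Linden, T. T. Q. Nguyen and T. M. P. Tait, arXiv:2406.19445.

[10] P. W. Graham, J. Mardon and S. Rajendran, arXiv:1504.02102.

[11] J. M. Cline, G. Herrera and J.-S. Roux, arXiv:2607.29682.

[12] G. Krnjaic, D. Rocha and A. Sokolenko, arXiv:2210.06487.

[13] D. Feldman, Z. Liu and P. Nath, Phys. Rev. D 75 (2007) 115001.

[14] K. Cheung and T.-C. Yuan, JHEP 03 (2007) 120.

[15] L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West, arXiv:0911.1120.

[16] X. Chu, T. Hambye and M. H. G. Tytgat, arXiv:1112.0493.

[17] C. Dvorkin, T. Lin and K. Schutz, arXiv:1902.08623.

[18] T. Hambye, M. H. G. Tytgat, J. Vandecasteele and L. Vanderheyden, arXiv:1908.09864.

[19] P. N. Bhattiprolu, R. McGehee and A. Pierce, arXiv:2312.14152.

[20] N. Aghanim et al. (Planck), arXiv:1807.06209.

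[21] S. D. McDermott, H. H. Patel and H. Ramani, arXiv:1705.00619.

[22] S. Jeesun and T. Kumar, arXiv:2606.03396.

[23] E. Aprile et al. (XENON), arXiv:2207.11330.

[24] E. Ma, arXiv:1704.04666.

[25] V. Iršič et al., arXiv:2309.04533.

[26] S. Davidson, S. Hannestad and G. Raffelt, JHEP 05 (2000) 003.

[27] K. Aggarwal et al. (DAMIC-M), arXiv:2503.14617.

[28] P. Gondolo and G. Gelmini, Nucl. Phys. B 360 (1991) 145.

[29] E. Braaten and D. Segel, Phys. Rev. D 48 (1993) 1478.

[30] Y.-S. Tsai, Rev. Mod. Phys. 46 (1974) 815.
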